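\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheoremstyle{custom}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{custom}
\newtheorem*{customthm}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Rank Verification Without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When one of several treatments, teams or products comes out ahead in an
experiment, we would like to certify that it is truly the best. For perfectly
balanced designs, and for Gaussian data, ordinary two-tailed pairwise tests
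are known to do this with no correction for multiplicity. We show that neither
balance nor normality is needed. In any exponential family whose carrier
satisfies an exchange inequality, declaring a population best when it beats
every rival in an unadjusted exact level-$\alpha$ test has error probability
at most $\alpha$, in finite samples and for any number of populations. This
covers binomial, Poisson and variance comparisons with unequal sample sizes,
stratified and incomplete trials, and Bradley--Terry models with arbitrary
schedules. The result extends to confidence bounds for the winner's lead and
to further ranks. We also treat every continuous exponential family with a
log-concave carrier, and any finite list of linear functions of its parameter.
There the unadjusted tests have error at most an absolute constant times
$\alpha$, and a simple variant has error at most $\alpha$.
\end{abstract}

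\section{Introduction}

\subsection{Motivating Example: A Trial with Unequal Arms}

Table~\ref{tbl:trial} shows a hypothetical trial of four treatments with a
binary outcome. The arms are small and their sizes are very different.

\begin{table}[htbp]
\centering
\begin{tabular}{ccccc}
\hline
Treatment & Successes & Patients & Rate & $p$-value against A\\
\hline
A & 10 & 10 & 100\% & \\
B & 20 & 40 & 50\% & 0.006\\
C & 2 & 5 & 40\% & 0.044\\
D & 3 & 10 & 30\% & 0.003\\
\hline
\end{tabular}
\caption{A hypothetical four-arm trial. Each $p$-value is twice the one-tailed
$p$-value of Fisher's exact test.}
\label{tbl:trial}
\end{table}

An analyst who gave no thought to multiplicity might proceed as follows at
level $0.05$.
\begin{enumerate}
\item \emph{Is A the best treatment?} It beats each rival in a two-tailed
Fisher test, so the analyst says yes.
\item \emph{How large is its lead?} The analyst computes the usual exact
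$95\%$ interval for the odds ratio of A against each rival, and reports the
smallest of the three lower endpoints.
\item \emph{Who comes next?} The analyst removes A and repeats the first step.
None of B, C, D beats both of the others, so the analysis ends.
\end{enumerate}
The data chose which questions were asked. A Bonferroni correction for the
four possible winners turns the largest one-tailed $p$-value, $0.022$, into
$0.088$, and the conclusion is lost. \citet{HF} proved that no correction is
needed when all arms have the same size, but their argument rests on that
symmetry. It shows that the hardest comparison is the one with the runner-up,
which is false in Table~\ref{tbl:trial}. Results for Gaussian data do not
apply to an arm of five patients. We will prove that all three steps are
nevertheless valid, whatever the number and sizes of the arms.

\subsection{General Setting and Main Results}

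Suppose that $X$ has density
\begin{equation}\label{eq:model}
\exp\{\theta'x-\psi(\theta)\}\,g(x)
\end{equation}
with respect to counting measure on $\ZZ^n$ (the \emph{discrete case}) or
Lebesgue measure on $\RR^n$ (the \emph{continuous case}). The carrier $g$ need
not be symmetric. Let $S=\{g>0\}$, and call a vector $e_j-e_k$ with $j\ne k$ a
\emph{transfer}. In the discrete case we assume that each line parallel to a
transfer contains finitely many points of $S$, which is automatic for counts.
In the continuous case we assume, except in Theorem~\ref{thm:general}, that
$\int e^{\delta s}g(x+sw)\,ds<\infty$ for all $x$, all real $\delta$ and all
transfers $w$.

The classical exact test of $\theta'w\le0$ conditions on the line through $X$
parallel to $w$. Its $p$-value is
\begin{equation}\label{eq:p}
p_w(x)=\frac{\sum_{s\ge0}g(x+sw)}{\sum_{s\in\ZZ}g(x+sw)},
\end{equation}
with integrals in place of sums in the continuous case. We use this formula
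whenever the denominator is positive, even if $x\notin S$, and we write
$p_{jk}$ when $w=e_j-e_k$. No randomization is used. Fix $\alpha\in(0,1)$ and
say that $j$ \emph{beats} $k$ if $p_{jk}(X)\le\alpha/2$, that is, if the
unadjusted two-tailed test rejects in favor of $j$. Two populations cannot
beat each other. The three steps above become:

\begin{enumerate}
\item \emph{Procedure 1.} If some $j$ beats every $k\ne j$, declare that
$\theta_j>\max_{k\ne j}\theta_k$.
\item \emph{Procedure 2.} In that case, let $L\ge0$ be the smallest lower
endpoint of the exact equal-tailed $1-\alpha$ intervals for
$\theta_j-\theta_k$, $k\ne j$. Declare that
$\theta_j-\max_{k\ne j}\theta_k>L$.
\item \emph{Procedure 3.} If some population beats all the remaining ones,
declare that its parameter exceeds all of theirs, remove it from the list, and
repeat. Otherwise stop.
\end{enumerate}

Our assumption on $g$ is the \emph{exchange property} of
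Section~\ref{sec:exchange}. It holds for every \emph{product carrier}
$g(x)=h(x_1+\cdots+x_n)\prod_j g_j(x_j)$ with log-concave factors $g_j$, which
may all be different. It also holds for the dependent counts that arise from
paired comparisons and from stratified binary data. In the discrete case, we
say that $j$ beats $k$ \emph{with a count to spare} if
$p_{jk}(X-e_j+e_k)\le\alpha/2$.

\begin{theorem}\label{thm:main}
In model \eqref{eq:model}, suppose that $g$ has the exchange property. For
every $n$ and $\theta$:
\begin{enumerate}
\item Procedure 1 makes a false declaration with probability at most $\alpha$.
\item Procedure 2 makes a false declaration with probability at most $\alpha$.
\item Procedure 3 has familywise error rate at most $\alpha$ in the continuous
case and for discrete product carriers. The same holds for all other discrete
carriers if each comparison must be won with a count to spare.
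\end{enumerate}
\end{theorem}

Declaring a strict inequality between tied parameters counts as an error. The
bound is therefore attained in the continuous case with $n=2$ and
$\theta_1=\theta_2$. In other words, many populations in an unbalanced design
can be handled with the threshold that is already needed for two.

Our second result drops the exchange property and allows any linear decision
problem. Let $\mathcal A\subset\RR^n$ be a finite set of \emph{actions}, and
call $a\in\mathcal A$ \emph{optimal} if $\theta'a>\theta'b$ for all other
$b\in\mathcal A$. The coordinate vectors give the problem of the best
population. Indicator vectors of subsets give the best team, path or
assignment. Define $p_w$ for any $w\ne0$ as before, and put
\[
\Lambda_w(x)=\sup_{s\ge0}\,\log\frac{g(x-sw)}{g(x)}.
\]

\begin{theorem}\label{thm:general}
In the continuous case, suppose only that $g$ is log-concave. For every $n$,
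$\mathcal A$ and $\theta$:
\begin{enumerate}
\item Declaring $a$ optimal when $\Lambda_{a-b}(X)\ge\log(1/\alpha)$ for all
$b\ne a$ has error probability at most $\alpha$.
\item Suppose that $g$ is integrable along lines parallel to each $a-b$.
Declaring $a$ optimal when $p_{a-b}(X)\le\alpha/2$ for all $b\ne a$ has error
probability at most $C\alpha$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\subsection{Related work}

\citet{GM} discovered that a two-tailed comparison with the runner-up verifies
the winner in balanced samples from a location family with monotone likelihood
ratio, and \citet{SKH} gave a corresponding confidence bound. \citet{HF}
proved such results for exponential families with a Schur-concave carrier. The
three questions that we study are theirs. A Schur-concave carrier is
permutation symmetric, so their theorem requires equal arms in a trial and a
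balanced round robin in a tournament.

Symmetry has since been removed for Gaussian data with known covariance.
\citet{GFH} treated unequal variances, and showed that comparing the winner
with the runner-up alone is then invalid. \citet{Sood25} proved for an
arbitrary covariance matrix that it is enough to beat every rival in a
two-tailed $z$-test. That is the closest predecessor of
Theorem~\ref{thm:main}, and Procedure 1 is the exact-test analogue of his
rule. His proof uses the linearity of Gaussian regression, and it reaches
binary trials and Bradley--Terry leaderboards through a normal approximation.
Finite-sample methods for other rank problems, such as those of
\citet{Bazylik} and \citet{Painsky}, use Bonferroni or Holm corrections or
complexity penalties. To our knowledge, validity of the unadjusted exact tests
was not known even for independent binomials of unequal sizes. The exchange
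property does not cover every Schur-concave carrier or every Gaussian
covariance, so Theorem~\ref{thm:main} does not contain the earlier theorems.

We borrow several ideas. Concentrating on one false comparison is the
intersection--union principle of \citet{Berger}, and working along the
corresponding line is standard in selective inference \citep{FST}.
\citet{Sood24} emphasized the role of $p$-values with nondecreasing density.
The exchange property is related to discrete concavity \citep{Murota}. Rhombus
inequalities for stable polynomials, which we use to verify it, appear in
\citet{Speyer}, \citet{Fisk} and \citet{Branden}. The main new step is
Lemma~\ref{lem:cross}, which compares exact $p$-values along two different
lines and takes the place of both majorization and Gaussian geometry.

\subsection{Outline}

Section~\ref{sec:exchange} introduces the exchange property and verifies it in
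the standard models. Sections~\ref{sec:winner}, \ref{sec:lead} and
\ref{sec:ranks} prove the three parts of Theorem~\ref{thm:main}.
Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and
Section~\ref{sec:disc} describes what remains open.

\section{The Exchange Property}\label{sec:exchange}

\subsection{Definition and basic properties}

\begin{definition}
A function $g\ge0$ has the \emph{exchange property} if
\begin{equation}\label{eq:E}
g(x+tv)\,g(x+tw+sw)\le g(x+tv+sw)\,g(x+tw)
\end{equation}
for all $x$ and all $s,t\ge0$ (integers in the discrete case), whenever $w$ is
a transfer and $v$ is a transfer or zero.
\end{definition}

Informally, the ratio $g(y+sw)/g(y)$ falls when $y$ moves in the direction
$w$, and no other transfer makes it fall faster. The case $v=0$ says that $g$
is log-concave along transfers. In particular, $S$ meets each such line in an
interval. The property is preserved by products, by pointwise limits, and by
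multiplying $g$ by the exponential of a linear function.

\begin{lemma}\label{lem:step}
Suppose that $g$ on $\ZZ^n$ has the exchange property, and let $v,w$ be
transfers. Then $p_w(y+w)\le p_w(y+v)$ whenever both sides are defined.
\end{lemma}

\begin{proof}
For $m<m'$, take $x=y+mw$, $t=1$ and $s=m'-m$ in \eqref{eq:E} to get
\[
g(y+v+mw)\,g(y+w+m'w)\le g(y+v+m'w)\,g(y+w+mw).
\]
Sum over $m<0\le m'$.
\end{proof}

A polynomial is \emph{stable} if it does not vanish when all its variables
have positive imaginary part. Products of stable polynomials are stable.
Differentiating a stable polynomial, or setting one variable to a real value,
gives a stable polynomial or zero \citep{Wagner}.

\begin{lemma}\label{lem:classes}
The following functions have the exchange property.
\begin{enumerate}
\item Product carriers, on $\ZZ^n$ or $\RR^n$.
\item The coefficients $g$ of a homogeneous stable polynomial
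$F(y)=\sum_x g(x)\,y_1^{x_1}\cdots y_n^{x_n}$ with $g\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The four points in \eqref{eq:E} have the same coordinate sum, so $h$ plays
no role. Consider one factor $g_i$. If $w_i=0$, it contributes equally to both
sides. If $w_i=\pm1$, then since $|v_i|\le1$ its two arguments on the right
lie between those on the left and have the same sum. Log-concavity gives the
inequality.

(2) Let $d$ be the degree of $F$. Replacing each $y_j$ by
$y_j+\varepsilon\sum_k y_k$ preserves stability. Letting
$\varepsilon\downarrow0$, we may therefore assume that $g>0$ on all of
$\Delta=\{x\in\ZZ^n:x\ge0,\ \sum_i x_i=d\}$.

We first prove the rhombus inequality
\begin{equation}\label{eq:rhombus}
g(u+2e_k)\,g(u+e_j+e_l)\le g(u+e_k+e_j)\,g(u+e_k+e_l),\qquad j,l\ne k,
\end{equation}
where $j=l$ is allowed. We may assume that the left side is positive, so that
$u\ge0$. Differentiate $F$ a total of $u_m$ times in $y_m$ for each $m\ne k$,
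and set $y_k=1$. This gives a stable polynomial $H$. With
$c=\prod_{m\ne k}u_m!$,
\begin{gather*}
H(0)=c\,g(u+2e_k)>0,\qquad \partial_jH(0)=c\,(u_j+1)\,g(u+e_k+e_j),\\
\partial_j\partial_lH(0)\ge c\,(u_j+1)(u_l+1)\,g(u+e_j+e_l).
\end{gather*}
Factoring $H$ as a polynomial in $y_j$ shows that
$\operatorname{Im}(\partial_jH/H)\le0$ when all variables are in the upper
half-plane. By continuity the same holds at $\sqrt{-1}\,\varepsilon e_l$ for
small $\varepsilon>0$. Hence $\partial_l(\partial_jH/H)(0)\le0$, which gives
\eqref{eq:rhombus}.

Next take $s=t=1$ in \eqref{eq:E}, with $w=e_j-e_k$ and $v=e_i-e_l$; if $v=0$,
take $i=l=k$. By part (1), the indicator of $\Delta$ has the exchange
property, so we may assume that all four points lie in $\Delta$. Put
$y=x+e_j-e_l$. Then $y$ and $y+w$ also lie in $\Delta$: they are obtained from
$x+w$ and $x+2w$ by adding $e_k-e_l$, and if $l\ne k$ then $x_l\ge1$. Write
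$\rho(\cdot)=g(\cdot+w)/g(\cdot)$. We claim that
\[
\rho(x+w)\le\rho(y)\le\rho(x+v).
\]
The first inequality is trivial if $l=k$, and otherwise is \eqref{eq:rhombus}
with $u=y-2e_k$. The second is trivial if $i=j$, and otherwise is
\eqref{eq:rhombus} with $(k,j,l)$ replaced by $(j,i,k)$ and $u=y-e_j-e_k$.

For general $s,t$ we may again assume that the four points in \eqref{eq:E} lie
in $\Delta$. So do all lattice points of the parallelogram that they span.
Applying the unit case $t$ times gives $\rho(x+tw+rw)\le\rho(x+tv+rw)$ for
$0\le r<s$. Multiply these inequalities.
\end{proof}

\subsection{Examples}

\begin{example}[Independent counts with unequal sample sizes]
If $X_j\sim\text{Binomial}(m_j,q_j)$ independently, then $\theta_j$ is the log
odds and $g_j(x_j)=\binom{m_j}{x_j}$ is log-concave. The pairwise test is
Fisher's, so Theorem~\ref{thm:main} justifies the analysis of
Table~\ref{tbl:trial}. Poisson counts with known exposures $t_j$ have
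$g_j(x_j)=t_j^{x_j}/x_j!$. Conditioning on the total only changes $h$, so
multinomial models are included.
\end{example}

\begin{example}[Paired comparisons with any schedule]
Suppose that independent contests are held among fixed subsets
$B_1,\ldots,B_m$ of the players, and that $j\in B_r$ wins contest $r$ with
probability proportional to $c_{rj}e^{\theta_j}$, where $c_{rj}>0$ is known.
The win counts follow \eqref{eq:model}, and their carrier has generating
polynomial
\[
F(y)=\prod_{r=1}^m\ \sum_{j\in B_r}c_{rj}\,y_j .
\]
Each factor is stable. This covers the Bradley--Terry model on every
comparison graph, and the multinomial logit model with arbitrary choice sets.
\end{example}

\begin{example}[Stratified and incomplete binary designs]
In stratum $r$, suppose that $m_{rj}\ge0$ subjects receive treatment $j$ and
succeed independently with log odds $\beta_r+\theta_j$. Conditioning on the
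number $k_r$ of successes in each stratum removes the unknown $\beta_r$. The
treatment totals then follow \eqref{eq:model}, with
\[
F(y)=\prod_r\Big(\text{coefficient of $\zeta^{m_r-k_r}$ in }
\prod_j(\zeta+y_j)^{m_{rj}}\Big),\qquad m_r=\sum_j m_{rj}.
\]
Each factor is stable, since it is obtained from a stable polynomial by
differentiating in $\zeta$ and setting $\zeta=0$. This covers multicenter
trials, common-effect network meta-analysis, and the Rasch model with any fixed
assignment of questions to respondents.
\end{example}

\begin{example}[Normal variances with unequal degrees of freedom]
If $X_j\sim\sigma_j^2\chi^2_{\nu_j}$ independently and $\nu_j\ge2$, then
$\theta_j=-1/(2\sigma_j^2)$ and $g_j(x_j)=x_j^{\nu_j/2-1}1\{x_j>0\}$ is
log-concave. The pairwise test is the $F$-test.
\end{example}

\section{Verifying the Winner: Is Beating Every Rival Enough?}
\label{sec:winner}

In Sections~\ref{sec:winner}--\ref{sec:ranks}, $g$ has the exchange property.
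A \emph{claim} is a nonempty set $W$ of transfers, read as the assertion that
$\theta'w>0$ for all $w\in W$. Two claims \emph{conflict} if one contains some
$w$ and the other contains $-w$. Let
\[
R_W=\{x\in S:\ p_w(x)\le\alpha/2\text{ for all }w\in W\}.
\]
If $W$ is false, then $\theta'v\le0$ for some $v\in W$. We will stretch $R_W$
backwards along $v$ until its probability has grown by the factor $1/\alpha$.
The point is that the stretched set still lies on the favorable side of the
median in \emph{every} comparison in $W$. Stretched sets of conflicting claims
are therefore disjoint apart from ties, however many claims there are.

The next three lemmas concern the discrete case. The first says that, as we
move along $v$, the $p$-value for $w$ cannot cross below a tail probability of
the line along which we move.

\begin{lemma}[No crossing]\label{lem:cross}
Let $v,w$ be transfers, let $z,z+v\in S$, and let $\lambda>0$. Let $\nu$ be
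the distribution on $\ZZ$ with $\nu(s)\propto\lambda^sg(z+sv)$. If
$p_w(z)\ge\nu[0,\infty)$ and $\nu[0,\infty)<1$, then
$p_w(z+v)\ge\nu[1,\infty)$.
\end{lemma}

\begin{proof}
Let $\mu$ and $\mu_1$ be the distributions with $\mu(s)\propto g(z+sw)$ and
$\mu_1(s)\propto g(z+v+sw)$. We must show that
$\mu_1[0,\infty)\ge\nu[1,\infty)$. Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:A}
\mu_1[k-1,\infty)\ge\mu[k,\infty)\qquad\text{for all }k.
\end{equation}
On the support of $\nu$, which is an interval containing $0$ and $1$, the
ratio $r(s)=\nu(s+1)/\nu(s)$ is nonnegative and nonincreasing. Interchanging
$v$ and $w$ in \eqref{eq:E} gives
\[
g(x+tw)\,g(x+tv+v)\le g(x+tw+v)\,g(x+tv).
\]
Apply this with $(x,t)=(z,s)$ when $s\ge0$, and with $(x,t)=(z+sv+sw,-s)$ when
$s<0$. After normalization, there is a single constant $\kappa>0$ such that,
on the support of $\nu$,
\begin{equation}\label{eq:B}
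\mu_1(s)\ge\kappa\,r(s)\mu(s)\quad(s\ge0),\qquad
\mu_1(s)\le\kappa\,r(s)\mu(s)\quad(s<0).
\end{equation}
Put $D(k)=\mu[k,\infty)-\nu[k,\infty)$. Then $D(0)\ge0$, and $D(k)=0$ for
large $|k|$. We use the right half of \eqref{eq:B} or the left half according
to the size of $\kappa$.

\paragraph{The case $\kappa\ge1$}
Let $k\ge1$ be smallest with $D(k)\ge0$. If $k=1$, the result follows from
\eqref{eq:A}. Otherwise $D(k-1)<0$, so $\nu$ is positive on $[0,k-1]$. For
$0\le m\le k-2$ we have $\sum_{s=0}^m\{\mu(s)-\nu(s)\}=D(0)-D(m+1)\ge0$. Since
$r$ is nonnegative and nonincreasing, summation by parts gives
\[
\mu_1[0,k-2]\ge\sum_{s=0}^{k-2}r(s)\mu(s)\ge\sum_{s=0}^{k-2}r(s)\nu(s)
=\nu[1,k-1].
\]
Also $\mu_1[k-1,\infty)\ge\mu[k,\infty)\ge\nu[k,\infty)$. Add the two
inequalities.

\paragraph{The case $\kappa<1$}
Let $k\le-1$ be largest with $D(k)\le0$. Then $\nu[k+1,\infty)<1$, by
hypothesis if $k=-1$, and because $D(k+1)>0$ otherwise. So $\nu$ is positive
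on $[k,0]$. Summation by parts gives
\[
\sum_{s=k}^{-1}r(s)\{\mu(s)-\nu(s)\}
=r(k)D(k)-\sum_{s=k+1}^{-1}\{r(s-1)-r(s)\}D(s)-r(-1)D(0)\le0 .
\]
With \eqref{eq:B}, this yields $\mu_1[k,-1]\le\nu[k+1,0]$. By \eqref{eq:A} and
$D(k+1)\ge0$, we also have
$\mu_1(-\infty,k-1]\le\mu(-\infty,k]\le\nu(-\infty,k]$. Adding,
$\mu_1(-\infty,-1]\le\nu(-\infty,0]$, as required.
\end{proof}

\begin{lemma}\label{lem:median}
Let $v,w$ be transfers. Suppose that $z$ and $x=z+tv$ lie in $S$, with
$t\ge1$, and that $p_v(x),p_w(x)\le\alpha/2$. For every $\beta\in[0,1]$,
\[
\beta p_v(z)+(1-\beta)p_v(z+v)<\frac{p_v(x)}{\alpha}
\quad\Longrightarrow\quad
\beta p_w(z)+(1-\beta)p_w(z+v)<\frac12 .
\]
\end{lemma}

\begin{proof}
Write $u=\beta p_v(z)+(1-\beta)p_v(z+v)$, and assume that
$u<p_v(x)/\alpha$, so that $u<1/2$. With $\nu$ as in Lemma~\ref{lem:cross},
let $q_s=\nu[s,\infty)$. The quantity $\beta q_0+(1-\beta)q_1$ equals $u$ at
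$\lambda=1$ and tends to $1$ as $\lambda\to\infty$. Choose $\lambda>1$ so that
it equals $1/2$.

Suppose that the conclusion fails. We first show that $p_w(z+v)\ge q_1$. If
not, then either $\beta<1$ and $p_w(z)>q_0$, or $\beta=1$ and
$p_w(z)\ge q_0=1/2$. In both cases Lemma~\ref{lem:cross} applies and gives
$p_w(z+v)\ge q_1$ after all. Since $q_s<1$ for $s\ge1$, repeated use of
Lemma~\ref{lem:cross} now gives $p_w(x)\ge q_t$.

Consider the distribution on $\{0,1,2,\ldots\}$ with weights
$\beta g(z),g(z+v),g(z+2v),\ldots$. Its tail at $t$ is $p_v(x)/u$. Tilting by
$\lambda^s$ can only increase this tail, and changes it to $2q_t$. Hence
$p_w(x)\ge p_v(x)/(2u)>\alpha/2$, a contradiction.
\end{proof}

To keep track of ties, attach to each $z\in S$ the interval
$I_w(z)=(p_w(z+w),\,p_w(z)]$, and let $\pi_w(z)$ be the fraction of its length
that lies below $1/2$. Up to endpoints, $I_{-w}(z)$ is the reflection of
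$I_w(z)$ about $1/2$. Therefore
\begin{equation}\label{eq:pi}
\pi_w(z)+\pi_{-w}(z)=1 .
\end{equation}

\begin{lemma}[Stretching]\label{lem:stretch}
Let $W$ be a claim, let $v\in W$ satisfy $\theta'v\le0$, and let
$R\subseteq R_W$. There is a function $\phi:S\to[0,1]$ with the following
properties.
\begin{enumerate}
\item[(a)] $\PP[X\in R]\le\alpha\,\EE\phi(X)$.
\item[(b)] $\phi\le\pi_w$ for every $w\in W$.
\item[(c)] If $\phi(z)>0$ and $z\notin R$, then there is $x=z+tv\in R$ with
$t\ge1$ and $p_v(z+v)<p_v(x)/\alpha$. Moreover $z+v\in S$, and
$p_w(z+v)<1/2$ for every $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a line parallel to $v$ that meets $S$. The intervals $I_v(z)$ of its
points partition $(0,1]$. Let $E\subseteq(0,\alpha/2]$ be the union of the
intervals of the points of $R$ on this line, and define
\[
\phi(z)=\frac{|I_v(z)\cap\alpha^{-1}E|}{|I_v(z)|}.
\]
Condition on $X$ lying on the line, and draw $U$ uniformly from $I_v(X)$. The
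density of $U$ is proportional to $e^{\theta'z}$ on $I_v(z)$. It is
nondecreasing, because $\theta'v\le0$. A change of variables gives
$\PP[U\in E]\le\alpha\,\PP[U\in\alpha^{-1}E]$. Averaging over lines proves
(a).

If $z\in R$ then $\pi_w(z)=1$ and there is nothing more to prove. Let
$z\notin R$ and $0\le\beta<\phi(z)$. Then $I_v(z)\cap\alpha^{-1}E$ contains a
point $u>\beta p_v(z)+(1-\beta)p_v(z+v)$. We have $\alpha u\in I_v(x)$ for
some $x\in R$ on the line. Since $\alpha u<u$ and $x\ne z$, it follows that
$x=z+tv$ with $t\ge1$. Also $u\le p_v(x)/\alpha$, so Lemma~\ref{lem:median}
gives
\[
\beta p_w(z)+(1-\beta)p_w(z+v)<1/2\qquad\text{for all }w\in W.
\]
The choice $\beta=0$ proves (c). By Lemma~\ref{lem:step} we may replace
$p_w(z+v)$ by $p_w(z+w)$ in this display, and it then says that
$\beta<\pi_w(z)$. This proves (b).
\end{proof}

These lemmas give a conditional guarantee for an arbitrary claim. Given that
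all of its comparisons point in the claimed direction, a false claim is
confirmed with probability at most $\alpha$.

\begin{theorem}\label{thm:selective}
Let $W$ be a false claim. In the continuous case,
\[
\PP\big[p_w(X)\le\alpha/2\text{ for all }w\in W\big]
\le\alpha\,\PP\big[p_w(X)<1/2\text{ for all }w\in W\big].
\]
In the discrete case the same holds with $p_w(X-w)$ in place of $p_w(X)$ on
the left.
\end{theorem}

\begin{proof}
In the discrete case, apply Lemma~\ref{lem:stretch} to
$R=\{x\in S:p_w(x-w)\le\alpha/2\text{ for all }w\in W\}$. If $x\in R$, then
$x-v\in S$ because $p_v(x)<1$. Lemma~\ref{lem:step} gives
$p_w(x-v)\le p_w(x-w)$, so $x-v\in R_W$.

It suffices to show that $\phi(z)>0$ implies $p_w(z)<1/2$ for all $w\in W$.
This is clear if $z\in R_W$. Otherwise take $x=z+tv$ from
Lemma~\ref{lem:stretch}(c). Here $t\ge2$, since $x-v\in R_W$. Tail sums of a
log-concave sequence are log-concave, so
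\[
\frac{p_v(x-v)}{p_v(z)}\ge\frac{p_v(x)}{p_v(z+v)}>\alpha .
\]
Now apply Lemma~\ref{lem:median} with $\beta=1$ and with $x-v$ in place of $x$.

In the continuous case, let $\varepsilon>0$, and condition on $X$ modulo
$\varepsilon\ZZ^n$ and on $X\in B_\varepsilon=[-1/\varepsilon,1/\varepsilon]^n$.
The conditional law is a discrete exponential family on a translate of
$\varepsilon\ZZ^n$, and its carrier $g1_{B_\varepsilon}$ has the exchange
property. Call its $p$-values $p^\varepsilon_w$. The discrete case gives
\[
\PP\big[X\in B_\varepsilon,\ \max_{w\in W}p^\varepsilon_w(X-\varepsilon w)
\le\alpha/2\big]\le
\alpha\,\PP\big[X\in B_\varepsilon,\ \max_{w\in W}p^\varepsilon_w(X)<1/2\big].
\]
Riemann sums of an integrable log-concave function on $\RR$ converge to its
integral. So $p^\varepsilon_w(X-\varepsilon w)$ and $p^\varepsilon_w(X)$ both
tend to $p_w(X)$ almost surely as $\varepsilon\to0$. The law of $p_w(X)$ has
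no atoms, and dominated convergence completes the proof.
\end{proof}

For the winner, a closer look at ties shows that the spare count is
unnecessary.

\begin{customthm}[Part 1 of Theorem~\ref{thm:main}]
If $g$ has the exchange property, Procedure 1 makes a false declaration with
probability at most $\alpha$.
\end{customthm}

\begin{proof}
From now on, label the populations so that $\theta_1\ge\cdots\ge\theta_n$. The
claims $W_j=\{e_j-e_k:k\ne j\}$ conflict pairwise. In the continuous case, sum
Theorem~\ref{thm:selective} over the false ones. The events on its right side
are disjoint, because $p_w+p_{-w}\ge1$.

In the discrete case, for $j\ge2$ let $\phi_j$ be given by
Lemma~\ref{lem:stretch} with $R=R_{W_j}$ and $v=e_j-e_1$. If
$\theta_1=\theta_2$, define $\phi_1$ in the same way with $v=e_1-e_2$.
Otherwise $W_1$ is true, and we set $\phi_1=0$. The error probability is at
most $\alpha\,\EE\sum_j\phi_j(X)$, so it suffices to show that
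$\sum_j\phi_j\le1$. By Lemma~\ref{lem:stretch}(b) and \eqref{eq:pi}, any two
of the weights sum to at most $1$. We show that at most one of
$\phi_2(z),\ldots,\phi_n(z)$ is positive.

Suppose that $\phi_j(z)>0$ and $\phi_k(z)>0$ for distinct $j,k\ge2$. Then
$\pi_{e_j-e_k}(z)$ lies strictly between $0$ and $1$, so $z$ belongs to
neither $R_{W_j}$ nor $R_{W_k}$. Lemma~\ref{lem:stretch}(c) gives
\begin{equation}\label{eq:adjacent}
p_{jk}(z+e_j-e_1)<1/2\qquad\text{and}\qquad p_{kj}(z+e_k-e_1)<1/2 .
\end{equation}
The two points in \eqref{eq:adjacent} are adjacent on a line parallel to
$e_j-e_k$, and the two $p$-values are complementary tails of that line. They
sum to $1$, a contradiction.
\end{proof}

\section{Bounding the Lead: How Large Is It?}\label{sec:lead}

Let $p^\delta_{jk}$ be defined by \eqref{eq:p} with $g(x+sw)$ replaced by
$e^{\delta s}g(x+sw)$. This is the exact $p$-value for
$\theta_j-\theta_k\le\delta$, and it is continuous and nondecreasing in
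$\delta$. When $j$ beats every rival, the bound of Procedure 2 is
\[
L=\sup\{\delta\ge0:\ p^\delta_{jk}(X)\le\alpha/2\text{ for all }k\ne j\}.
\]
The procedure can err by naming the wrong winner or by overstating the lead of
the right one. A single budget $\alpha$ covers both.

\begin{customthm}[Part 2 of Theorem~\ref{thm:main}]
If $g$ has the exchange property, Procedure 2 makes a false declaration with
probability at most $\alpha$.
\end{customthm}

\begin{proof}
Put $\delta=\theta_1-\theta_2\ge0$. An error requires either that
$X\in R_{W_j}$ for some $j\ge2$, or that $p^\delta_{1k}(X)\le\alpha/2$ for all
$k\ge2$. Write the same distribution with carrier $e^{\delta x_1}g(x)$ and
parameter $\theta-\delta e_1$. The new carrier has the exchange property, its
$p$-values for $W_1$ are the $p^\delta_{1k}$, and $W_1$ is false for the new
parameter. Also $p^\delta_{1k}\ge p_{1k}$.

In the continuous case, Theorem~\ref{thm:selective} therefore bounds the
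probability of the second kind of error by
$\alpha\,\PP[p_{1k}(X)<1/2\text{ for all }k\ge2]$. We sum over disjoint events
as in Part 1.

In the discrete case, let $\phi_1$ be given by Lemma~\ref{lem:stretch} for the
new carrier, with $v=e_1-e_2$, and keep $\phi_2,\ldots,\phi_n$ from Part 1.
Changing the carrier can only raise the endpoints of $I_{e_1-e_k}(z)$, and so
can only lower $\pi_{e_1-e_k}(z)$. Hence $\phi_1+\phi_k\le1$ still holds for
every $k\ge2$. At most one of $\phi_2,\ldots,\phi_n$ is positive at any point,
so again $\sum_j\phi_j\le1$.
\end{proof}

\section{Verifying Further Ranks: Who Comes Next?}\label{sec:ranks}

Theorem~\ref{thm:selective} can be summed over any family of pairwise
conflicting claims. For example, fix $K$, and declare a set of $K$ populations
to be the best $K$ if each member beats each nonmember, with a count to spare
in the discrete case. Distinct sets give conflicting claims, so the error
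probability is at most $\alpha$. For Procedure 3, we classify errors by the
first false declaration.

\begin{customthm}[Part 3 of Theorem~\ref{thm:main}]
If $g$ has the exchange property, Procedure 3 has familywise error rate at
most $\alpha$ in the continuous case and for discrete product carriers. The
same holds for all other discrete carriers if each comparison must be won with
a count to spare.
\end{customthm}

\begin{proof}
Let $J$ be the smallest index with $\theta_J=\theta_{J+1}$, or $J=n-1$ if
there is no tie. Suppose that the first error occurs at step $j$, where
population $a$ is named. The earlier steps named $1,\ldots,j-1$ in that order,
and $j\le J$. So every comparison in
\[
W_{j,a}=\{e_i-e_k:\ i<j,\ k>i\}\cup\{e_a-e_k:\ k\ge j,\ k\ne a\}
\]
was won. The relevant claims are those with $j\le J$ and $a>j$, together with
$W_{J,J}$ if $\theta_J=\theta_{J+1}$. All of them are false. Two claims
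$W_{j,a}$ and $W_{j,b}$ conflict over $e_a-e_b$. If $j<j'$, then $W_{j,a}$ and
$W_{j',b}$ conflict over $e_a-e_j$. Summing Theorem~\ref{thm:selective}
settles the continuous case, and the discrete case with a count to spare.

\paragraph{Discrete product carriers}
Apply Lemma~\ref{lem:stretch} to each $R_{W_{j,a}}$ with $v=e_a-e_r$, where
$r=j$ if $a>j$, and $r=J+1$ for $W_{J,J}$. Any two of the resulting weights
sum to at most $1$. So it suffices to show that at most two are positive at a
given $z$. As in Part 1, when two weights are positive,
Lemma~\ref{lem:stretch}(c) applies to both.

Two claims with the same $r$ cannot both have positive weight, by the argument
at \eqref{eq:adjacent} with $r$ in place of $1$.

Next let $j<j'$, and suppose that $W_{j,a}$ and $W_{j',b}$ both have positive
weight, the latter with direction $e_b-e_{r'}$. Then $\pi_{e_a-e_j}(z)>0$,
which means that $p_{ja}(z)>1/2$. On the other hand,
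$p_{ja}(z+e_b-e_{r'})<1/2$, and both $b$ and $r'$ exceed $j$. For a product
carrier, $p_{ja}(x)$ is the tail at $x_j$ of the distribution proportional to
$u\mapsto g_j(u)g_a(x_j+x_a-u)$. It depends only on $(x_j,x_a)$, and it is
nondecreasing in $x_a$ because $g_a$ is log-concave. Hence $r'=a$.

Now suppose that three weights are positive. Their indices $r$ are distinct.
The smallest is at most $J-1$, so it belongs to a claim $W_{j,a}$ whose step
$j$ is earlier than those of the other two. By the preceding paragraph, both
of the other indices equal $a$. This is a contradiction.
\end{proof}

\section{General Log-Concave Families: How Much Can Multiplicity Cost?}
\label{sec:general}

We now assume only that $g=e^{-V}$ is log-concave on $\RR^n$. Let $\Omega$ be
the interior of $S$. Then $X\in\Omega$ almost surely, and $V$ is
differentiable almost everywhere on $\Omega$. For $a\in\mathcal A$, put
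$W_a=\{a-b:b\in\mathcal A,\ b\ne a\}$. If $a$ is not optimal, then
$\theta'v\le0$ for some $v\in W_a$, and we again stretch along $v$.

\begin{customthm}[Part 1 of Theorem~\ref{thm:general}]
Declaring $a$ optimal when $\Lambda_w(X)\ge\log(1/\alpha)$ for all $w\in W_a$
has error probability at most $\alpha$.
\end{customthm}

\begin{proof}
Let $R_a\subseteq\Omega$ be the set on which $a$ is declared. Let $Q_a$ be the
set of points $z$ of differentiability with $\nabla V(z)'w>0$ for all
$w\in W_a$. The $Q_a$ are disjoint, so it suffices to show that
$\PP[X\in R_a]\le e^{-c}\,\PP[X\in Q_a]$ whenever $a$ is not optimal and
$0<c<\log(1/\alpha)$.

Fix a line $x_0+\RR v$ on which $V$ is differentiable at almost every point of
$\Omega$; almost every line qualifies. Put $U(t)=V(x_0+tv)$. If
$x=x_0+tv\in R_a$, then $\Lambda_v(x)>c$. So $t$ lies in the open interval on
which $U$ is strictly increasing, and that interval contains a unique
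$\tau(t)<t$ with $U(\tau(t))=U(t)-c$. Let $z=x_0+\tau(t)v$. The map $\tau$ is
increasing and locally Lipschitz, with $\tau'(t)=U'(t)/U'(\tau(t))\ge1$ almost
everywhere. Since $\theta'v\le0$, the density \eqref{eq:model} at $z$ is at
least $e^c$ times its value at $x$. Thus the image of $R_a$ on this line has
at least $e^c$ times the conditional probability of $R_a$.

It remains to check that $z\in Q_a$ whenever $V$ is differentiable at $z$. For
$w\in W_a$, the inequality $\Lambda_w(x)>c$ provides $s>0$ with
$V(x-sw)<V(x)-c=V(z)$. By convexity,
\[
0>V(x-sw)-V(z)\ge\{t-\tau(t)\}\,\nabla V(z)'v-s\,\nabla V(z)'w .
\]
As $\nabla V(z)'v\ge0$, we conclude that $\nabla V(z)'w>0$.
\end{proof}

The bound is attained by $g(x)=e^{-|x|}$ with $\mathcal A=\{-1,1\}$ and
$\theta=0$. For Gaussian data and $\alpha=0.05$, the rule asks that each
$z$-score exceed $\sqrt{2\log20}\approx2.45$.

For the unadjusted tests we need a substitute for Lemma~\ref{lem:median}.

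\begin{lemma}\label{lem:planar}
There is an absolute constant $\delta\in(0,1/2)$ with the following property.
Suppose that $g$ is integrable along lines parallel to $v$ and to $w$, and
that $z$ and $x=z+tv$ lie in $\Omega$, with $t>0$. If $p_v(z)\le\delta$ and
$p_w(z)\ge1/2$, then $p_w(x)>\delta\,p_v(x)/p_v(z)$.
\end{lemma}

\begin{proof}
Let $G(\xi,\eta)=g(z+\xi w+\eta v)$. Multiply $G$ by $e^{-\lambda\xi}$,
choosing $\lambda\ge0$ so that the two halves of the horizontal axis have
equal mass. This can only lower $p_w(x)$, and it leaves the vertical axis
unchanged. Rescale $G$ and both coordinates, and with them $t$, so that
$G(0,0)=1$ and the left, right and upper half-axes each have mass $1$. The
lower half-axis then has mass at least $1/\delta-1\ge1$. Write
$f(\xi)=G(\xi,0)$, $k(\eta)=G(0,\eta)$, and
\[
T(t)=\int_t^\infty k(\eta)\,d\eta=\frac{p_v(x)}{p_v(z)},\qquad
N=\int_0^\infty G(\xi,t)\,d\xi,\qquad M=\int_0^\infty G(-s,t)\,ds .
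\]
We will show that $N\ge T(t)/\{6(1+t)\}$ and $M\le K/(1+t)$ for an absolute
constant $K$, provided that $\delta$ is small enough. Then
$p_w(x)\ge N/(N+M)\ge T(t)/(1+6K)$, and it remains only to take
$\delta<1/(1+6K)$.

\paragraph{Bounds on the axes}
Every half-axis has mass at least $1$, so the one-sided slopes of $\log f$ and
$\log k$ at $0$ lie in $[-1,1]$. Hence $k(-q)\le e^q$ for $q\ge0$. On the
positive half-axes $f'\le f$ and $k'\le k$, so $f,k\le2$ there. The hazard
rates of $f$ and $k$ equal $1$ at the origin and are nondecreasing. In
particular $f(1/4)\ge\int_{1/4}^\infty f\ge1/2$. On a half-axis of mass $1$,
the inequality $G\ge1/2$ can hold only within distance $2$ of the origin.
Finally, $k(-32)\ge1/2$ if $\delta$ is small enough. Otherwise
$k(-q)\le2^{-q/32}$ for $q\ge32$, and the mass of the lower half-axis would be
bounded by an absolute constant.

\paragraph{The lower bound on $N$}
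Choose $\eta>t$ with $T(\eta)=T(t)/2$. The hazard rate $k/T$ integrates to
$\log2$ over $[t,\eta]$. So $\eta\le t+1$ and
$(\eta-t)k(\eta)\ge(\log2)T(t)/2$. With $\beta=t/\eta$, log-concavity gives,
for $\xi\ge0$,
\[
G\big((1-\beta)\xi,t\big)\ge f(\xi)^{1-\beta}k(\eta)^\beta\ge
f(\xi)k(\eta)/2 .
\]
Integrating, $N\ge(\eta-t)k(\eta)/(2\eta)\ge T(t)/\{6(1+t)\}$.

\paragraph{The upper bound on $M$}
Suppose that $G(-s,u)\ge1/2$ with $s,u\ge0$. Then $G\ge1/2$ on the segments
from $(-s,u)$ to $(1/4,0)$ and to $(0,-32)$. These cross the upper and left
half-axes respectively, so
\[
\frac{u}{1+4s}\le2\qquad\text{and}\qquad\frac{32s}{32+u}\le2 .
\]
It follows that $u\le36$ and $s\le17/4$. By log-concavity along rays,
$G(-s,u)\le2^{-(s+u)/41}$ whenever $s,u\ge0$ and $s+u\ge41$. If instead
$s+u\le41$, then $(s,-u)/164$ lies in the triangle with vertices $(0,0)$,
$(1/4,0)$ and $(0,-32)$, on which $G\ge1/2$. The origin lies between this
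point and $(-s,u)$, so log-concavity gives $G(-s,u)\le2^{164}$. Taking $u=t$
and integrating in $s$, we find that $M$ is at most an absolute constant times
$2^{-t/41}$, which is enough.
\end{proof}

\begin{customthm}[Part 2 of Theorem~\ref{thm:general}]
Suppose that $g$ is integrable along lines parallel to each difference of
actions. Declaring $a$ optimal when $p_w(X)\le\alpha/2$ for all $w\in W_a$ has
error probability at most $C\alpha$, where $C$ is an absolute constant.
\end{customthm}

\begin{proof}
Take $C=1/(2\delta)$. We may assume that $C\alpha<1$. Let $a$ be nonoptimal,
and map each point $x\in\Omega$ at which $a$ is declared to the point $z$ of
$x+\RR v$ with $p_v(z)=p_v(x)/(C\alpha)$. Then $p_v(z)\le\delta$ and
$\delta\,p_v(x)/p_v(z)=\alpha/2$. Lemma~\ref{lem:planar} forces $p_w(z)<1/2$
for all $w\in W_a$. Conditionally on the line, $p_v(X)$ has a nondecreasing
density. So, as in Lemma~\ref{lem:stretch}(a),
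\[
\PP[a\text{ is declared}]\le
C\alpha\,\PP\big[p_w(X)<1/2\text{ for all }w\in W_a\big].
\]
The events on the right are disjoint. Sum over the nonoptimal actions.
\end{proof}

\section{Discussion}\label{sec:disc}

The fact that a winner can be verified without a multiplicity correction was
previously explained either by symmetry or by normality. The results here show
that it follows from concavity of the carrier. For the examples of
Section~\ref{sec:exchange}, the practical advice is to run the usual exact
two-tailed test against each rival and report the largest $p$-value. The union
bound would require one-tailed level $\alpha/n$ in place of $\alpha/2$. With
$200$ competitors and $\alpha=0.05$, this is the difference between $3.48$ and
$1.96$ on the normal scale.

Two questions remain open. We do not know whether the spare count in
Procedure 3 can be dropped for discrete carriers that are not products. We
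also do not know whether Theorem~\ref{thm:general}(2) holds with $C=1$. Our
constant is far too large for practical use, so the first rule of that theorem
should be used when a finite-sample guarantee is needed in that generality.
Finally, Theorem~\ref{thm:main} concerns exact conditional $p$-values. These
are elementary for product carriers, but in a large comparison network they
may be costly to compute.

\end{document}
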